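# The second term in the nodal length variance of arithmetic random waves, and the variance in high dimensions

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\Lambda_n=\{\lambda\in\mathbb Z^d:|\lambda|^2=n\}$, $N=|\Lambda_n|$, $E=4\pi^2n$ and $e(t)=e^{2\pi it}$. The arithmetic random wave $f_n$ is the centred Gaussian field on $\mathbb T^d=\mathbb R^d/\mathbb Z^d$ with covariance
$$r_n(x)=N^{-1}\sum_{\lambda\in\Lambda_n}e(\lambda\cdot x).$$
Let $V_n$ be the $(d-1)$-dimensional volume of its zero set. Let $S_k(n)$ be the set of $k$-tuples in $\Lambda_n$ with sum zero. For $d=2$, identify $\mathbb Z^2$ with $\mathbb Z[i]$ and put $\eta_n=N^{-1}\sum_\lambda(\lambda/\sqrt n)^4$.

### Previous results

For $d=2$, Krishnapur, Kurlberg and Wigman [KKW] proved that
$$\operatorname{Var}V_n=\frac{1+\eta_n^2}{512}\,\frac{E}{N^2}\,(1+o(1))\qquad(N\to\infty).\tag{1}$$
The error is governed by $|S_6(n)|$. The proof in [KKW] uses Bourgain's bound $o(N^4)$. This was improved to $O(N^{7/2})$ by Bombieri and Bourgain [BB], to $O(N^{3+\varepsilon})$ by Cushman, Demeter and Wu [CDW], and to $O(N^3)$ by Xie and Zhang [XZ]. Xie and Zhang also proved $|S_8(n)|\ll N^{5-\delta}$ and applied their work to (1).

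Such upper bounds give at best an error $O(E/N^3)$ in (1). The asymptotic $|S_6(n)|\sim15N^3$ was known only for restricted $n$, for example along a density-one set of energy levels [BB].

For $d=3$, Benatar and Maffucci [BM] found the asymptotic variance. For $d=2,3$ the limit laws are non-Gaussian [MPRW, Ca]. For $d\ge5$, Cherubini and Laaksonen [CL] proved $\operatorname{Var}V_n\ll n^{1-d/2+\varepsilon}$ and left the asymptotics open.

### New results

**Theorem 1.** Let $d=2$. There is an absolute $\delta>0$ such that, along every sequence with $N\to\infty$,
$$\operatorname{Var}V_n=\frac{1+\eta_n^2}{512}\,\frac{E}{N^2}+\frac{3+4\eta_n^2}{256}\,\frac{E}{N^3}+O\Big(\frac{E}{N^{3+\delta}}\Big).$$

The arithmetic input sharpens the bound of Xie and Zhang to an asymptotic formula with a power saving, valid on every circle.

**Theorem 2.** Let $d=2$. There is an absolute $\delta>0$ such that, for all $n$,
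$$|S_6(n)|=15N^3+O(N^{3-\delta}).$$

We also prove the analogue of (1) for all $d\ge5$. Let $c_q$ be the Ramanujan sum. For $\xi\in(\mathbb Q/\mathbb Z)^d$, let $K_q(\xi;n)$ be the mean of the periodic function $c_q(|b|^2-n)e(b\cdot\xi)$ over $b\in\mathbb Z^d$. Put
$$\mathfrak S_n(\xi)=\sum_{q\ge1}K_q(\xi;n),\qquad s_n(\xi)=\mathfrak S_n(\xi)/\mathfrak S_n(0).$$

**Theorem 3.** Let $d\ge5$. With the function $\Psi_d$ defined in (11), as $n\to\infty$,
$$\frac{\operatorname{Var}V_n}{(\mathbb EV_n)^2}=\frac{C_d(n)+o(1)}{n^{d/2}},\qquad C_d(n)=\sum_{\xi\in(\mathbb Q/\mathbb Z)^d}\Psi_d(s_n(\xi)).$$
We have $C_d(n)\asymp_d1$, and the sequence $C_d(n)$ has uncountably many limit points. Moreover, $(V_n-\mathbb EV_n)/\sqrt{\operatorname{Var}V_n}$ converges in law to a standard Gaussian.

We do not optimize $\delta$, and we do not treat $d=4$. Sections 2–4 prove Theorems 1 and 2. Sections 5 and 6 prove Theorem 3 and do not use Section 2.

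## 2. Six-term relations on lattice circles

For finite $S\subset\mathbb Z[i]$, write $F_S(x)=\sum_{\lambda\in S}e(\lambda\cdot x)$. For $0\ne\gamma\in\mathbb Z[i]$ we have $F_{\gamma S}(x)=F_S(\bar\gamma x)$, and $x\mapsto\bar\gamma x$ preserves Haar measure. In this section $C$ denotes absolute constants.

We use three known results.

* **[CDW, Theorem 1.1].** A finite set $S$ on the graph of a strictly convex function has $O_\varepsilon(|S|^{3+\varepsilon})$ solutions of $z_1+z_2+z_3=z_4+z_5+z_6$, uniformly in the function. Cutting a circle into arcs gives
$$\|F_S\|_6\ll_\varepsilon|S|^{1/2+\varepsilon}\qquad(S\subset\Lambda_m,\ m\ge1).\tag{2}$$
* **[ESS].** In a subgroup of $(\mathbb C^*)^h$ of rank $r$, the equation $x_1+\dots+x_h=1$ has at most $\exp((6h)^{3h}(r+1))$ solutions with no vanishing subsum.
* **[Bu].** Martingale transforms with coefficients in $\{0,1\}$ are bounded on $L^4$ by an absolute constant.

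Call a zero-sum tuple *minimal* if no proper nonempty subtuple sums to zero. Call it a *pairing* if it splits into pairs $\lambda,-\lambda$.

Every element of $S_4$ is a pairing, because two distinct circles meet in at most two points. The set $S_3$ is empty, because $\mathbb Q(i)$ contains no primitive cube root of unity. Hence every element of $S_6$ is minimal or a pairing. There are $15N^3+O(N^2)$ pairings, so Theorem 2 follows from the next statement.

**Proposition 4.** The set $S_6(n)$ has $O(N^{3-\delta})$ minimal elements. Also $|S_8(n)|\ll N^{5-\delta}$.

The second assertion is due to Xie and Zhang; we reprove it along the way. Lemma 5 and Step 2 below are many-prime versions of the local estimate and the residue-class count in [XZ]. The use of unit equations goes back to Bombieri and Bourgain. The main new idea is to bound relations that split into triples in two different ways by a trace of four matrices.

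### Two lemmas

**Lemma 5.** Let $q$ be a product of $s$ distinct odd primes not dividing $m$. Let $S,S'\subset\Lambda_m$ each have at most $N$ points, and at most $\rho N$ points in any class modulo $q$. Put
$$g(x)=\sum_{\substack{y\in S,\ y'\in S'\\ y\equiv y'\ (q),\ y\ne y'}}e((y-y')\cdot x).$$
Then $\|g\|_3\ll_\varepsilon C^s\rho^{1/6}N^{1+\varepsilon}$.

*Proof.* Write a nonzero $v\in\mathbb Z^2$ as $p^kv_0$ with $v_0\not\equiv0\pmod p$. Its *direction at $p$* is the line spanned by $v_0$ in $\mathbb F_p^2$.

Given a line in $\mathbb F_p^2$, let $L\subset\mathbb Z^2$ be its preimage. The vectors with that direction form $\bigcup_{k\ge0}(p^kL\setminus p^{k+1}\mathbb Z^2)$. Fourier projection onto a sublattice of finite index is a conditional expectation, and
$$\mathbb Z^2\supset L\supset p\mathbb Z^2\supset pL\supset\cdots.$$
So Fourier projection onto one direction is a martingale transform.

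For a tuple $\ell=(\ell_p)_{p\mid q}$ of directions, let $\Pi_\ell$ be the product of these projections. Its norm on $L^4$ is at most $C^s$. The map $(h_\ell)\mapsto\sum_\ell\Pi_\ell h_\ell$ therefore has norm at most $C^s$ from $\ell^1(L^4)$ to $L^4$. By orthogonality it has norm at most $1$ from $\ell^2(L^2)$ to $L^2$. By interpolation it has norm at most $C^s$ from $\ell^{6/5}(L^3)$ to $L^3$.

Let $S_c,S'_c$ be the parts of $S,S'$ in the class $c$ modulo $q$. Then $g=\sum_cg_c$, where $g_c$ is $F_{S_c}\overline{F_{S'_c}}$ minus its mean. By (2), $\|g_c\|_3\ll N^\varepsilon(|S_c|+|S'_c|)$.

We have $(y-y')\cdot(y+y')=0$ and $y+y'\equiv2c\not\equiv0\pmod p$. Hence all frequencies of $g_c$ have direction $c^\perp$ at each $p\mid q$. As $|c|^2\equiv m$, at most $2^s$ classes give the same $\ell$.

Let $n_\ell$ be the sum of $|S_c|+|S'_c|$ over those classes. Then $n_\ell\le2^{s+1}\rho N$ and $\sum n_\ell\le2N$, so
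$$\|g\|_3\ll C^sN^\varepsilon\Big(\sum_\ell n_\ell^{6/5}\Big)^{5/6}\ll C^s\rho^{1/6}N^{1+\varepsilon}.\qquad\square$$

**Lemma 6.** Let $q,q'$ be coprime, each a product of $t$ distinct odd primes not dividing $m$. Suppose $|\Lambda_m|\le N$. Suppose also that every class modulo $q$, and every class modulo $q'$, contains at most $\rho N$ points of $\Lambda_m$, where $\rho\le1$. Define the matrix
$$M(x)_{a,b}=\sum_{\substack{z\in\Lambda_m\\ z\equiv a\ (q),\ z\equiv b\ (q')}}e(z\cdot x).$$
Then $\int\|M(x)\|_{\rm op}^6\,dx\ll_\varepsilon C^t\rho^{1/2}N^{3+\varepsilon}$.

*Proof.* The integral of $\operatorname{tr}\big((MM^*)^2\big)$ counts the solutions of $z_1-z_2+z_3-z_4=0$ with
$$z_1\equiv z_2,\quad z_3\equiv z_4\pmod{q'},\qquad z_2\equiv z_3,\quad z_4\equiv z_1\pmod q.$$
Each solution is a pairing. For each of the three kinds of pairing, it is determined by two points congruent modulo $q$ or modulo $q'$. Thus $\int\|M\|_{\rm op}^4\le3\rho N^2$.

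Also $\|M\|_{\rm op}^2\le\|M\|_{\rm HS}^2=|\Lambda_m|+g$, where $g$ is as in Lemma 5 with modulus $qq'$ and $S=S'=\Lambda_m$. Separating the cases $|g|\le N$ and $|g|>N$ gives
$$\|M\|_{\rm op}^6\le2N\|M\|_{\rm op}^4+8|g|^3.$$
Integrate and apply Lemma 5. $\square$

### Proof of Proposition 4

Let $\mathcal P$ be the set of primes $p\equiv1\pmod4$ dividing $n$, and let $k=|\mathcal P|$. Write $p=\pi_p\bar\pi_p$ and $p^{e_p}\|n$. Each $\lambda\in\Lambda_n$ is uniquely a unit times
$$\kappa\prod_{p\in\mathcal P}\pi_p^{a_p}\bar\pi_p^{\,e_p-a_p},\qquad0\le a_p=a_p(\lambda)\le e_p,$$
with $\kappa$ fixed. Thus $N=4\prod(e_p+1)$. We may assume that $N$ is large.

We use the following fact repeatedly.

$(*)$ *Let $\varpi\in\{\pi_p,\bar\pi_p\}$. If $z,z'$ have the same norm, prime to $p$, and $\varpi\mid z-z'$, then $p\mid z-z'$.*

Indeed, $z\bar z=z'\bar z'$ gives $\bar z\equiv\bar z'\pmod\varpi$, so $\bar\varpi\mid z-z'$ as well.

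**Step 1: reduction to many primes.** The ratios of points of $\Lambda_n$ lie in a group of rank $k$. By [ESS], there are at most $Ne^{C(k+1)}$ minimal tuples of length at most $8$. Choose $c_0>0$ so that this is $O(N^{9/8})$ when $k\le c_0\log N$. An element of $S_8$ splits into at most four minimal tuples, so both assertions hold in that case.

Assume now that $k>c_0\log N$, and put $B=e^{4/c_0}$. At most $k/4$ primes have $e_p+1>B$. Let $K$ be a large integer and $\theta>0$ a small constant, both fixed below. Set
$$t=\lfloor\theta k\rfloor,\qquad j=Kt,\qquad\rho=(2\theta)^{t/2}.$$
First fix $K$, in terms of $B$, so that
$$\Omega:=\sum_{i\le25t}\binom jiB^{8i}\le(eKB^8/25)^{25t}\le2^{j/2}.\tag{3}$$
Then fix $\theta$ so small that
$$j\le k/5,\qquad B^{8j}C^t\rho^{1/24}\le2^{-j},\qquad B^{8j}N^{-1/4}\le2^{-j}.\tag{4}$$
The last condition can be met because $k\le\log_2N$. Since $j\gg\log N$, it suffices to prove the two bounds $2^{-j/2}N^{3+\varepsilon}$ and $2^{-j/2}N^{5+\varepsilon}$.

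Let $\mathcal P_0$ consist of the $\lceil k/2\rceil$ smallest primes of $\mathcal P$. Choose a set $\mathcal P_1\subset\mathcal P\setminus\mathcal P_0$ of $j$ primes with $e_p+1\le B$. Put
$$m=n\prod_{p\in\mathcal P_1}p^{-e_p},\qquad\Gamma=\Big\{\prod_{p\in\mathcal P_1}\pi_p^{a_p}\bar\pi_p^{\,e_p-a_p}:0\le a_p\le e_p\Big\}.$$
Then $\Lambda_n$ is the disjoint union of the sets $\gamma\Lambda_m$, $\gamma\in\Gamma$. Also $2^j\le|\Gamma|\le B^j$ and $|\Lambda_m|=N/|\Gamma|$.

**Step 2: residue classes are small.** Let $q$ be a product of $t$ primes from $\mathcal P_1$. We claim that each class modulo $q$ contains at most $\rho N$ points of $\Lambda_m$.

Suppose $z\ne z'$ lie in one class and have the same exponents $a_p$ outside $\mathcal P_0$. Put $D=\sum_p|a_p(z)-a_p(z')|$, and let $P\ge5$ be the least prime factor of $q$. Removing the greatest common divisor of $z,z'$ leaves $w$ and $u\bar w$, where $u$ is a unit and $|w|^2\le P^D$. Since $q$ divides $w-u\bar w\ne0$, we get $P^t\le2P^{D/2}$. Hence $D\ge2t$.

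Now take $z$ in the class and a subset of $\mathcal P_0$ of size $t-1$. For each $p$ in the subset, raise $a_p(z)$ by one, or lower it by one if $a_p(z)=e_p$. This gives a point of $\Lambda_m$. By the previous paragraph that point determines $z$, and hence also the subset. So the class has at most
$$N\binom{\lceil k/2\rceil}{t-1}^{-1}\le(2\theta)^{t-1}N\le\rho N$$
points.

**Step 3: six terms.** Fix a *pattern* $(\gamma_1,\dots,\gamma_6)\in\Gamma^6$. We count minimal solutions of $\sum\lambda_i=0$ with $\lambda_i=\gamma_iz_i$ and $z_i\in\Lambda_m$. Assume there is at least one, and write $F_i=F_{\gamma_i\Lambda_m}$.

Let $p\in\mathcal P_1$ be such that the six numbers $a_p(\gamma_i)$ are not all equal. Comparing $\pi_p$-adic valuations shows that their minimum is attained at least twice. Using $\bar\pi_p$ shows the same for their maximum.

If the minimum or the maximum is attained exactly twice, choose such a pair of indices and call it the *type* of $p$. Otherwise both are attained three times, and the type of $p$ is the resulting partition into two triples. There are $15$ pair types and $10$ partition types.

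*Case 1: at least $t$ primes have the same pair type, say $\{1,2\}$.*

Let $q$ be the product of $t$ of them. Write $\gamma_1=\gamma u_1$ and $\gamma_2=\gamma u_2$, where $\gamma$ is their common part above $q$. The sets $S=u_1\Lambda_m$ and $S'=-u_2\Lambda_m$ lie on one circle of norm prime to $q$. By Step 2 they satisfy the hypotheses of Lemma 5.

For each $p\mid q$, one Gaussian prime above $p$ divides $\lambda_3,\dots,\lambda_6$ to a higher power than it divides $\gamma$. By $(*)$, we have $\lambda_1+\lambda_2=\gamma(y-y')$ with $y\in S$, $y'\in S'$ and $y\equiv y'\pmod q$. Minimality gives $y\ne y'$. The number of minimal solutions is therefore at most
$$\int g(\bar\gamma x)F_3F_4F_5F_6\,dx\le\|g\|_3\|F_{\Lambda_m}\|_6^4\ll C^t\rho^{1/6}N^{3+\varepsilon}.$$

*Case 2: two different partition types each occur for at least $t$ primes.*

After relabelling, the types are $123|456$ and $124|356$. Let $q$ and $q'$ be products of $t$ primes of these respective types.

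Let $I$ be one of the four triples, and let $p$ divide the corresponding modulus $q$ or $q'$. One prime $\varpi$ above $p$ has a common valuation $w$ on the $\gamma_i$ with $i\in I$, and a larger valuation on the others. Let $\mathfrak a_I$ be the product of the $\varpi^{w+1}$ over these $p$. Every solution satisfies
$$\sum_{i\in I}\lambda_i\equiv0\pmod{\mathfrak a_I}.$$

Let $a,b,c,d$ run over classes modulo $\mathfrak a_{123},\mathfrak a_{456},\mathfrak a_{124},\mathfrak a_{356}$, respectively. Define four matrix functions:

* $G_{ac}$ is the part of $F_1F_2$ with frequencies in the classes $-a$ and $-c$;
* $H_{bd}$ is the part of $F_5F_6$ with frequencies in the classes $-b$ and $-d$;
* $U_{ad}$ is the part of $F_3$ with frequencies in the classes $a$ and $d$;
* $W_{bc}$ is the part of $F_4$ with frequencies in the classes $b$ and $c$.

By the four congruences, the number of solutions equals
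$$\int\sum_{a,b,c,d}G_{ac}U_{ad}H_{bd}W_{bc}=\int\operatorname{tr}(G^TUH^TW)\le\int\|G\|_{\rm HS}\|H\|_{\rm HS}\|U\|_{\rm op}\|W\|_{\rm op}.$$

The function $\|G\|_{\rm HS}^2$ is the Fourier projection of $|F_1F_2|^2$ onto the lattice $\mathfrak a_{123}\mathfrak a_{124}\mathbb Z[i]$. This projection is a contraction on $L^{3/2}$. Hence $\|G\|_{\rm HS}$ has $L^3$ norm at most $\|F_1F_2\|_3\ll N^{1+\varepsilon}$. The same holds for $H$.

By $(*)$, specifying $\lambda_3$ modulo $\mathfrak a_{123}$ is equivalent to specifying $z_3$ modulo $q$. Likewise, specifying it modulo $\mathfrak a_{356}$ is equivalent to specifying $z_3$ modulo $q'$. So, up to relabelling and zero rows and columns, $U(x)=M(\bar\gamma_3x)$ with $M$ as in Lemma 6. Similarly $W(x)=M(\bar\gamma_4x)$.

Hölder's inequality with exponents $3,3,6,6$ now bounds the number of solutions by $O(C^t\rho^{1/6}N^{3+\varepsilon})$.

There are at most $B^{6j}$ patterns. By (4), Cases 1 and 2 together contribute $O(2^{-j}N^{3+\varepsilon})$.

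*Case 3: all other patterns.*

There is a partition into two triples such that, for all but at most $24t$ primes $p\in\mathcal P_1$, the number $a_p(\gamma_i)$ is constant on each triple. There are at most $10\,\Omega|\Gamma|^2$ such patterns. By Hölder's inequality and (2), each has $O(N^{3+\varepsilon}|\Gamma|^{-3})$ solutions. By (3), the total is $O(2^{-j/2}N^{3+\varepsilon})$.

This proves the first assertion.

**Step 4: eight terms.** Fix $(\gamma_1,\dots,\gamma_8)\in\Gamma^8$ and define $F_i$ as before. These functions are real, and $\|F_i\|_8^8\ll|\Lambda_m|^{5+\varepsilon}$ by (2).

Suppose two entries, say $\gamma_1$ and $\gamma_2$, differ at $t$ primes, with product $q$. By $(*)$, the equation $\gamma_1(z_1+\dots+z_6)=\gamma_2(z-z')$ forces $z\equiv z'\pmod q$. Separating the case $z=z'$, and taking $g$ from Lemma 5 with $S=S'=\Lambda_m$, we get
$$\int F_1^6F_2^2\le N\|F_1\|_6^6+N^2\|F_1\|_6^4\|g\|_3\ll\beta N^{5+\varepsilon},\qquad\beta=N^{-1}+C^t\rho^{1/6}.$$
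By symmetry and Cauchy–Schwarz, the same bound holds for $\int F_1^4F_2^4$. Hölder's inequality gives $\int|F_1\cdots F_8|\ll\beta^{1/4}N^{5+\varepsilon}$. By (4), these patterns contribute $O(2^{-j}N^{5+\varepsilon})$.

In every other pattern, all the $\gamma_i$ agree outside a set of at most $7t$ primes. There are at most $\Omega|\Gamma|$ of these. They contribute $O(\Omega|\Gamma|^{-4}N^{5+\varepsilon})$, which suffices by (3). $\square$

## 3. The Gaussian expansion

Here $d\ge2$, and implied constants may depend on $d$. The vector $Z(x)=(f_n(x),\sqrt{d/E}\,\nabla f_n(x))$ is standard Gaussian. Put $w(\theta)=(1,i\sqrt d\,\theta)$ and $\theta_\lambda=\lambda/\sqrt n$. Then
$$R_n(x):=\mathbb E\,Z(x)Z(0)^T=N^{-1}\sum_\lambda w(\theta_\lambda)w(\theta_\lambda)^*e(\lambda\cdot x).$$

Let $R$ be a real matrix with $\|R\|\le1$ and $|R_{00}|<1$. Let $(u,z)$ and $(u',z')$ be standard Gaussian vectors in $\mathbb R\times\mathbb R^d$ with cross-covariance $R$. Define
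$$\mathcal K(R)=\frac{\mathbb E\big[\,|z||z'|\ \big|\ u=u'=0\big]}{(\mathbb E|z|)^2\sqrt{1-R_{00}^2}}.$$
This function is continuous and is $O((1-R_{00}^2)^{-1/2})$. The Kac–Rice formulas [RW, Propositions 4.1 and 5.2] say that
$$\mathbb EV_n=\sqrt{\frac{E}{2\pi d}}\;\mathbb E|z|,\qquad\frac{\operatorname{Var}V_n}{(\mathbb EV_n)^2}=\int_{\mathbb T^d}(\mathcal K(R_n)-1).\tag{5}$$

As in [MPRW], expand $\delta_0(u)|z|$, normalized to have mean one, in Hermite polynomials. Its component of degree $q$ is the Wick polynomial ${:}P_q{:}$, where $P_q$ is the homogeneous part of degree $q$ of its Gaussian convolution
$$e^{-u^2/2}\,{}_1F_1\big(-\tfrac12;\tfrac d2;-\tfrac12|z|^2\big).$$
Only even $q$ occur. Regard $P_q$ as a symmetric tensor. For $\|R\|<1$, Mehler's formula gives the locally uniformly convergent expansion
$$\mathcal K(R)=\sum_q\mathcal K_q(R),\qquad\mathcal K_q(R)=q!\,\langle P_q,R^{\otimes q}P_q\rangle.$$
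Use this for $\|R\|\le1/2$ and the trivial bound otherwise. We obtain
$$\Big|\mathcal K(R)-\sum_{q<2k}\mathcal K_q(R)\Big|\ll_k\|R\|^{2k}(1-R_{00}^2)^{-1/2}.\tag{6}$$

Put $W_q(\theta_1,\dots,\theta_q)=P_q(w(\theta_1),\dots,w(\theta_q))$, which is real. Orthogonality gives
$$v_q:=\int\mathcal K_q(R_n)=\frac{q!}{N^q}\sum_{S_q(n)}W_q(\theta_{\lambda_1},\dots,\theta_{\lambda_q})^2.\tag{7}$$

We have $P_2=-u^2/2+|z|^2/(2d)$, so $W_2(\theta,-\theta)=0$ and $v_2=0$. Next,
$$P_4=\frac{u^4}8-\frac{u^2|z|^2}{4d}-\frac{|z|^4}{8d(d+2)}.$$
If four unit vectors sum to zero, then complementary pairs have equal inner products, and the average inner product is $-1/3$. On such quadruples,
$$W_4=\frac1{24}\Big(1-\frac d{d+2}\sum_{i=2}^4(\theta_1\cdot\theta_i)^2\Big).\tag{8}$$

**Lemma 7.**

(a) For $p\ge1$, we have $\|R_n(x)\|^p\ll_p\int_{\mathbb R^d}|r_n(x-y/\sqrt n)|^p(1+|y|)^{-2d}\,dy$.

(b) The mean of $(1-r_n^2)^{-3/4}$ over any ball of radius $n^{-1/2}$ is $O(1)$.

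*Proof.* (a) Each entry of $R_n$ is obtained from $r_n$ by a Fourier multiplier $\phi(\lambda/\sqrt n)$ with fixed $\phi\in C_c^\infty$. Write this as a convolution and apply Hölder's inequality.

(b) The function $h(y)=\pm r_n(x_0+y/\sqrt E)$ is an average of functions $\cos(\theta_\lambda\cdot y+\phi_\lambda)$. So it is $1$-Lipschitz. The average of $\theta_\lambda\theta_\lambda^T$ is $I/d$, so $\operatorname{Hess}h\le(1-h-1/d)I$.

Let $\tau\le1/(4d)$. On a ball of radius $1/(8d)$ that meets $\{h\ge1-\tau\}$, we get $\operatorname{Hess}h\le-I/(2d)$. Suppose $h\ge1-\tau$ at two points $y,y'$ of this ball. Then at their midpoint
$$1\ge h\ge1-\tau+|y-y'|^2/(16d).$$
So $\{h\ge1-\tau\}$ has measure $O(\tau^{d/2})=O(\tau)$ in the ball. This implies (b). $\square$

## 4. Proof of Theorem 1

Let $d=2$, so that $(\mathbb EV_n)^2=E/8$.

**The remainder.** We claim that
$$\int\|R_n\|^8(1-r_n^2)^{-1/2}\ll\int r_n^8.$$
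On $\{|r_n|\le1/2\}$ this follows from Lemma 7(a). For the rest, tile the torus by squares of side comparable to a small multiple of $n^{-1/2}$. A square that meets $\{|r_n|>1/2\}$ has $|r_n|\ge1/4$ throughout. By Lemma 7(b), it contributes at most a constant times its area. This proves the claim.

Since $\int r_n^8=|S_8|/N^8$, formulas (5) and (6) and Proposition 4 give
$$\operatorname{Var}V_n=\frac E8\big(v_4+v_6+O(N^{-3-\delta})\big).\tag{9}$$

Let $\phi$ be the angle between two independent uniform points of $\Lambda_n$. By the symmetries of $\Lambda_n$, the mean of $\cos2\phi$ is zero even when one point is fixed. The mean of $\cos^22\phi$ is $(1+\eta_n^2)/2$.

**The term $v_4$.** By (8), $W_4(\theta,-\theta,\theta',-\theta')=-\cos(2\phi)/48$. The three families of pairings cover $S_4$. Exactly $3N$ quadruples are counted twice, and these have $\cos2\phi=1$. Hence
$$v_4=\frac{24}{48^2N^4}\Big(\frac32N^2(1+\eta_n^2)-3N\Big)=\frac{1+\eta_n^2}{64N^2}-\frac1{32N^3}.$$

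**The term $v_6$.** For $d=2$,
$$P_6=-\frac{u^6}{48}+\frac{u^4|z|^2}{32}+\frac{u^2|z|^4}{128}+\frac{|z|^6}{768},\qquad W_6=-\frac1{48}-\frac{m_1}{16}+\frac{m_2}{32}-\frac{m_3}{96}.$$
Here $m_k$ is the average, over choices of $k$ disjoint pairs among the six unit vectors, of the product of the $k$ inner products.

Take the vectors $\pm\theta_1,\pm\theta_2,\pm\theta_3$, with mutual angles $\phi_{ij}$. Put $\Sigma=\sum_{i<j}\cos^2\phi_{ij}$ and $\Pi=\prod_{i<j}\cos\phi_{ij}$. Counting matchings gives
$$m_1=-\frac15,\qquad m_2=\frac{3+2\Sigma}{45},\qquad m_3=-\frac{1+2\Sigma+8\Pi}{15}.$$
The Gram determinant $1-\Sigma+2\Pi$ of three planar vectors vanishes. Therefore
$$720\,W_6=-4+2\Sigma+4\Pi=4\Sigma-6=2\sum_{i<j}\cos2\phi_{ij}.$$
This has mean square $6(1+\eta_n^2)$.

The $15$ families of pairings overlap in $O(N^2)$ tuples. By Proposition 4, there are only $O(N^{3-\delta})$ other elements of $S_6$. Since $W_6$ is bounded, (7) gives
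$$v_6=\frac{15\cdot6(1+\eta_n^2)}{720N^3}+O(N^{-3-\delta})=\frac{1+\eta_n^2}{8N^3}+O(N^{-3-\delta}).$$
Substituting $v_4$ and $v_6$ into (9) proves Theorem 1. $\square$

## 5. The covariance function for $d\ge5$

### The singular series

The definitions of $K_q$, $\mathfrak S$ and $s$ make sense with $n$ replaced by any $\nu$ in the compact ring $\widehat{\mathbb Z}=\prod_p\mathbb Z_p$. We have $K_q(\xi;\nu)=0$ unless $q\xi=0$. The Gauss sum bound gives $K_q\ll q^{1-d/2}$. Classically, $\mathfrak S_\nu(0)\asymp1$.

The density of the vectors $b$ with $|b|^2\equiv a\pmod q$ is $q^{-1}\sum_{q'\mid q}K_{q'}(0;a)\ll1/q$. By Parseval's identity,
$$\sum_\xi K_q^2\ll q^{-1}\sum_{a\bmod q}c_q(a)^2\le q,\qquad\text{and so}\qquad\sum_\xi K_q^4\ll q^{3-d}.$$
Thus $\mathfrak S_{\nu,p}=\sum_{i\ge0}K_{p^i}$ converges in $\ell^4$, uniformly in $\nu$. Its value at $0$ is $1+O(p^{-3/2})$, and $\sum_{\xi\ne0}\mathfrak S_{\nu,p}(\xi)^4\ll p^{-2}$.

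By the Chinese remainder theorem, $\mathfrak S_\nu(\xi)=\prod_p\mathfrak S_{\nu,p}(\xi_p)$, where $\xi_p$ is the $p$-primary part of $\xi$. It follows that $\nu\mapsto s_\nu$ is continuous from $\widehat{\mathbb Z}$ to $\ell^4$.

### The covariance near rational points

Let $\sigma$ be the uniform probability measure on the unit sphere. Put
$$J(y)=\int w(\theta)w(\theta)^*e(\theta\cdot y)\,d\sigma(\theta),\qquad j=J_{00},\qquad\omega_d=\pi^{d/2}/\Gamma(d/2).$$
Then $\|J(y)\|\ll(1+|y|)^{-(d-1)/2}$. Magyar's approximation formula ([Ma]; see also [Hu, §2]) states that, uniformly in $x$,
$$\frac{Nr_n(x)}{\omega_dn^{d/2-1}}=\sum_{q\le\sqrt n}\sum_{l\in\mathbb Z^d}K_q(l/q;n)\,\psi(qx-l)\,j(\sqrt n(x-l/q))+o(1).$$
Here $\psi$ is a smooth cutoff, supported in $[-1/4,1/4]^d$ and equal to $1$ near $0$.

Since $\sum q^{1-d/2}<\infty$, we get $N\sim\omega_d\mathfrak S_n(0)n^{d/2-1}$. If $n\to\infty$ and $n\to\nu$ in $\widehat{\mathbb Z}$, then for each rational $\xi$,
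$$R_n(\xi+y/\sqrt n)\longrightarrow s_\nu(\xi)J(y)\quad\text{locally uniformly in }y.\tag{10}$$
The formula gives this for the entry $r_n$. The other entries are $y$-derivatives of that entry, and they converge because all its $y$-derivatives are uniformly bounded. In particular $|s_\nu|\le1$.

For $|s|\le1$, define
$$\Psi_d(s)=\int_{\mathbb R^d}(\mathcal K-1-\mathcal K_2)(sJ(y))\,dy.\tag{11}$$
By (6), the integral converges absolutely and $\Psi_d$ is continuous. Moreover $\Psi_d(s)=b_ds^4+O(s^6)$, where $b_d=\int\mathcal K_4(J(y))\,dy$.

We have $b_d>0$. Indeed, by Fourier inversion $b_d$ is the density at $0$ of the image of $24W_4^2\,\sigma^{\otimes4}$ under the sum map. At the vertices of a centred regular tetrahedron this map is a submersion, and $W_4\ne0$ by (8).

### Concentration of the fourth moment

We must show that neighbourhoods of rational points carry asymptotically all of $\int r_n^4$. The key case is $d=5$. Bourgain and Demeter [BD] used Siegel's mass formula to bound $|S_4|$ with a loss of $n^\varepsilon$. We need the sharp constant.

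**Proposition 8.** Let $d=5$. If $n\to\infty$ and $n\to\nu$ in $\widehat{\mathbb Z}$, then
$$\limsup n^{5/2}\int r_n^4\le\sum_\xi s_\nu(\xi)^4\int_{\mathbb R^5}j^4.$$

*Proof.* **Siegel's formula.** For an element of $S_4$, the vectors $\lambda_1+\lambda_2$, $\lambda_1+\lambda_3$ and $\lambda_2+\lambda_3$ are orthogonal. Their squared lengths are $2A_1,2A_2,2A_3$, for integers with $A_1+A_2+A_3=2n$. Quadruples with some $A_i=0$ number at most $3N^2=o(n^{7/2})$, and we discard them.

The Gram matrix $T=T(A)$ of $\lambda_1,\lambda_2,\lambda_3$ has diagonal entries $n$ and off-diagonal entries $A_i-n$. Its determinant is $D=2A_1A_2A_3$. Conversely, every triple with this Gram matrix gives an element of $S_4$.

The lattice $\mathbb Z^5$ has class number one. By Siegel's formula [Si], the number of such triples is
$$\frac{8\pi^5}3\sqrt D\;\alpha,\qquad\alpha=\prod_p\alpha_p(T),$$
with the primes taken in increasing order. Here $\alpha_p$ is the density of the image of Haar measure on $\mathbb Z_p^{5\times3}$ under $X\mapsto X^TX$. It is locally constant on nonsingular matrices.

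**Local bounds.** Let $L$ be the $\mathbb Z_p$-lattice with Gram matrix $T$. Factor $X=X'G$ with $X'$ of rank $3$ modulo $p$. The Jacobians in $X$ and $T$ are $|\det G|_p^5$ and $|\det G|_p^4$. Hence
$$\alpha_p(T)=\sum_{L'\supset L}[L':L]^{-1}\alpha_p^*(L'),$$
where $L'$ runs over integral overlattices, and $\alpha^*_p$ is the density coming from matrices of rank $3$ modulo $p$.

By Hensel's lemma, $\alpha_p^*$ is computed modulo $p$, or modulo $8$ if $p=2$. Choosing the columns one at a time gives $\alpha_p^*\ll1$.

If $p\nmid2A_1A_2$, the first two orthogonal vectors can be chosen modulo $p$ in $p^7(1-p^{-4})$ ways. The third has $p^2+p\big(\frac{-D}p\big)$ choices if $p\nmid A_3$, and $p^2-1$ otherwise. There is at most one integral overlattice of each index, since the discriminant group is cyclic. Thus, for odd $p$,
$$\alpha_p=\begin{cases}(1-p^{-4})\big(1+\big(\tfrac{-D}p\big)p^{-1}\big),&p\nmid D,\\ 1+O(1/p),&p\text{ divides exactly one }A_i.\end{cases}\tag{12}$$

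For any $p$, let $a_1\le a_2\le a_3$ be the valuations of the $2A_i$. We claim that
$$\alpha_p\ll(a_2+1)p^{\lfloor a_1/2\rfloor}.\tag{13}$$
The three orthogonal vectors span a sublattice of $L$ of index at most $2$. Build $L'$ by intersecting it with the successive spans of these vectors, taken in the order $a_3,a_2,a_1$.

Each step starts from a lattice $L''$ of rank $h$ and a vector $e\perp L''$, where $e\cdot e$ has valuation $a$. It adjoins $p^{-k}(e+u)$, with $u\in L''/p^kL''$. Integrality forces
$$k\le a,\qquad u\cdot L''\subset p^k\mathbb Z_p,\qquad u\cdot u\equiv-e\cdot e\pmod{p^{2k}}.$$
There are at most $p^{hk}$ choices of $u$. If $2k>a$, multiplying $u$ by units moves $u\cdot u$ through at least $p^{2k-a}/8$ classes modulo $p^{2k}$, all attained equally often. So in that case there are at most $8p^{hk-2k+a}$ choices.

Sum over $k$ with weight $p^{-k}$. The steps $h=0,1,2$ contribute at most $2$, $a_2+1$ and $O(p^{\lfloor a_1/2\rfloor})$, respectively. This proves (13).

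**Local averages.** Let $I_p$ be the Haar mean of $\alpha_p(T(A))$ over $A\in\mathbb Z_p^3$ with $A_1+A_2+A_3=2\nu$. The function $u_k(b)=p^k\mathbf1[\,|b|^2\equiv\nu\ (p^k)\,]$ on $\mathbb Z_p^5$ has Fourier transform $\sum_{i\le k}K_{p^i}$. Hence
$$\|\mathfrak S_{\nu,p}\|_4^4=\lim_k\int u_k(b_1)u_k(b_2)u_k(b_3)u_k(b_1+b_2+b_3)\,db.$$
Write this as an integral over Gram matrices. Replace the coordinate $T_{23}$ by $|b_1+b_2+b_3|^2$; this change has Jacobian $|2|_p$. Local constancy and Fatou's lemma give
$$I_p\le|2|_p\,\|\mathfrak S_{\nu,p}\|_4^4.\tag{14}$$

**The global average.** Choose $A$ uniformly among the roughly $2n^2$ positive triples with sum $2n$. For all $k$,
$$\mathbb P(k\mid A_1)\ll k^{-1},\qquad\mathbb P(k\mid A_1,\ k\mid A_2)\ll k^{-2}.\tag{15}$$
For $M\le\sqrt n$, the pair $(A_1,A_2)$ is uniform modulo $M$ up to a factor $1+O(M/n)$. We prove two facts.

1. The expectation $\mathbb E\,\alpha^{3/2}$ is bounded.
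2. For each $\tau>0$, we have $\lim_{z\to\infty}\limsup_n\mathbb P\big(\prod_{p>z}\alpha_p>1+\tau\big)=0$.

Let $\chi$ be the primitive character of $\mathbb Q(\sqrt{-D})$. Its conductor is at most $X=3n^3$. By [GS, Proposition 2.2], there is a constant $H$ such that, with $y=(\log X)^H$,
$$L(1,\chi)=(1+o(1))\prod_{p\le y}(1-\chi(p)/p)^{-1}\tag{16}$$
for all but $O(X^{1/10})$ primitive characters of conductor at most $X$.

Given $\chi$ and $A_1$, we have $A_2A_3=D'v^2$ with $D'$ squarefree and fixed. Then $(A_2-A_3)^2+4D'v^2=(2n-A_1)^2$, which has $O(n^\varepsilon)$ solutions. So (16) fails with probability $O(n^{-1/2})$. On that event we use $L(1,\chi)\ll\log n$.

For odd $p$, put $\epsilon_p=\big(\frac{-D}p\big)$. Its sum over $A_2$ modulo $p$ is $\pm1$ unless $A_1\equiv0$ or $2n$. So its mean over $\mathbb F_p^2$ is $O(1/p)$. Equidistribution now shows that $\exp\big(\sum_{2<p\le(\log n)/10}\epsilon_p/p\big)$ has bounded moments of every order. It also shows that
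$$\mathbb E\Big|\sum_{z<p\le y}\epsilon_p/p\Big|^2\ll1/z+o(1).\tag{17}$$
The primes between $(\log n)/10$ and $y$ have bounded reciprocal sum. By (15), $D/\varphi(D)$ has bounded moments of every order. Therefore so does $L(1,\chi)$.

Let $h^2$ be the largest square dividing all the $A_i$, and let $\mathrm d(\cdot)$ be the divisor function. By (12) and (13),
$$\alpha\ll h\,L(1,\chi)\Big(\frac D{\varphi(D)}\prod_{i<k}\mathrm d(\gcd(A_i,A_k))\Big)^C.$$
By (15), $\mathbb Eh^2\ll1$, and the other factors have bounded moments of every order. Hölder's inequality gives fact 1.

Outside an event of probability $O(1/z)+o(1)$, formula (16) holds and no prime $p>z$ divides two of the $A_i$. Then (12) gives
$$\log\prod_{p>z}\alpha_p\le\sum_{z<p\le y}\frac{\epsilon_p}p+O\Big(\frac1z+\sum_{p>z,\ p\mid D}\frac1p\Big)+o(1).$$
Fact 2 follows from (15) and (17).

**Conclusion.** For fixed $z$, the point $A/n$ and the image of $(A_1,A_2)$ in $\prod_{p\le z}\mathbb Z_p^2$ become independent and uniform as $n\to\infty$. For any $M$,
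$$\min(\alpha,M)\le(1+\tau)\min\Big(\prod_{p\le z}\alpha_p,M\Big)+M\,\mathbf1\Big[\prod_{p>z}\alpha_p>1+\tau\Big].$$
The first term on the right is bounded and almost everywhere continuous. Multiply by the bounded weight $\sqrt{D/n^3}$ and take expectations. Let $n\to\infty$, $z\to\infty$, $\tau\to0$ and $M\to\infty$, in that order. Facts 1 and 2 and inequality (14) give
$$\limsup\frac{|S_4(n)|}{n^{7/2}}\le\frac{\|\mathfrak S_\nu\|_4^4}2\cdot\frac{8\pi^5}3\iint_{\substack{a,b>0\\a+b<2}}\sqrt{2ab(2-a-b)}\,da\,db=\frac{128\pi^6}{315}\|\mathfrak S_\nu\|_4^4.$$

Finally, $\sigma*\sigma$ has density $9(4-|v|^2)/(128\pi^2|v|)$ on $|v|<2$. By Plancherel's theorem, $\int j^4=9/(70\pi^2)$. Since $\omega_5=4\pi^2/3$, we have $\omega_5^4\int j^4=128\pi^6/315$. Dividing by $N^4\sim\omega_5^4\mathfrak S_\nu(0)^4n^6$ completes the proof. $\square$

Let $\mathfrak M_Q(n)$ be the set of $x\in\mathbb T^d$ within sup-distance $Q/\sqrt n$ of some $\xi$ with $Q!\,\xi=0$.

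**Proposition 9.** For $d\ge5$, we have $\int r_n^4\ll n^{-d/2}$ and
$$\lim_{Q\to\infty}\limsup_{n\to\infty}\ n^{d/2}\int_{\mathbb T^d\setminus\mathfrak M_Q(n)}\|R_n\|^4=0.$$

*Proof.* By Lemma 7(a), the integral of $\|R_n\|^4$ off $\mathfrak M_{2Q}$ is at most a constant times
$$\int_{\mathbb T^d\setminus\mathfrak M_Q}r_n^4+Q^{-d}\int r_n^4.$$
So it suffices to treat $r_n$.

Let $d=5$. The first bound follows from Proposition 8 and the compactness of $\widehat{\mathbb Z}$. Suppose the second assertion fails along sequences $Q_i,n_i\to\infty$. We may assume $n_i\to\nu$. For fixed $Q$, (10) gives
$$n_i^{5/2}\int_{\mathfrak M_Q(n_i)}r_{n_i}^4\to\sum_{Q!\xi=0}s_\nu(\xi)^4\int_{|y|_\infty\le Q}j^4.$$
As $Q\to\infty$, this exhausts the upper bound in Proposition 8, a contradiction.

Let $d>5$. The set $\mathfrak M_Q(n)$ is a product of one-dimensional sets. By symmetry it suffices to integrate over $x=(x',x'')$ with $x'\in\mathbb T^5\setminus\mathfrak M_Q(n)$. Let $F^{(5)}_m$ be the exponential sum over the points of $\mathbb Z^5$ of squared length $m$. Then
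$$Nr_n(x)=\sum_{k\in\mathbb Z^{d-5},\ |k|^2\le n}F^{(5)}_{n-|k|^2}(x')\,e(k\cdot x'').$$
This sum has $Y\ll n^{(d-5)/2}$ terms. By Cauchy–Schwarz and Parseval,
$$\int|Nr_n|^4\,dx''\le Y^2\sum_k|F^{(5)}_{n-|k|^2}(x')|^4.$$
We have $\int|F_m^{(5)}|^4\ll(1+m)^{7/2}$ and $Y^3n^{7/2}/N^4\ll n^{-d/2}$. This gives the first bound.

For the second, terms with $m=n-|k|^2<\varepsilon n$ contribute $O(\varepsilon^{7/2}n^{-d/2})$. For the other terms, $\mathfrak M_Q(n)\supset\mathfrak M_{\lfloor Q\sqrt\varepsilon\rfloor}(m)$, so the case $d=5$ applies. Let $n\to\infty$, then $Q\to\infty$, then $\varepsilon\to0$. $\square$

## 6. Proof of Theorem 3

The map $\nu\mapsto s_\nu$ is continuous into $\ell^4$, and $\Psi_d$ is continuous with $\Psi_d(s)\ll s^4$. Hence $C_d$ extends continuously to $\widehat{\mathbb Z}$. By compactness, it suffices to prove the limit statements when $n\to\infty$ and $n\to\nu$.

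**The variance.** For $0\le t\le1$, put
$$\Phi_n(t)=n^{d/2}\int(\mathcal K-1-\mathcal K_2)(tR_n).$$
For large $Q$ and all sufficiently large $n$, we have $|r_n|\le1/2$ off $\mathfrak M_{2Q}$. Otherwise the Lipschitz bound for $r_n$ would give mass $\gg n^{-d/2}$ to $r_n^4$ off $\mathfrak M_Q$, contrary to Proposition 9.

By (6) and Proposition 9, the contribution to $\Phi_n(t)$ from outside $\mathfrak M_{2Q}$ is therefore negligible as $Q\to\infty$. On $\mathfrak M_{2Q}$, the rescaled integrand converges almost everywhere by (10). It is uniformly integrable by Lemma 7(b). Hence
$$\Phi_n(t)\to\Phi(t):=\sum_\xi\Psi_d(t\,s_\nu(\xi)).$$
Since $v_2=0$, the case $t=1$ and (5) give the variance formula.

The component of $V_n/\mathbb EV_n$ in the $q$-th Wiener chaos is $\int{:}P_q{:}(Z(x))\,dx$ (see [MPRW, Ca]), and its variance is $v_q$. So $\Phi_n(t)=n^{d/2}\sum_{q\ge4}t^qv_q$ for all $t\in[0,1]$. It follows that $\Phi(1)\ge t^{-4}\Phi(t)$. Letting $t\to0$ gives
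$$C_d(\nu)\ge b_d\sum_\xi s_\nu(\xi)^4\ge b_d>0.$$
The upper bound for $C_d$ follows from continuity.

**The central limit theorem.** We apply the chaotic central limit theorem [NP, Theorem 6.3.1] to $n^{d/4}(V_n/\mathbb EV_n-1)$. It gives a Gaussian limit if the variance of each chaos converges, the tails of the expansion are uniformly small, and all nontrivial contractions of each kernel tend to zero.

The first condition holds after passing to a subsequence. For the second, take $t=1-1/L$. Then
$$n^{d/2}\sum_{q>L}v_q\le2(\Phi_n(1)-\Phi_n(t)),$$
and $\Phi$ is continuous at $1$.

For the third, the $q$-th kernel in the Fourier basis is $n^{d/4}N^{-q/2}W_q\mathbf1_{S_q}$. Let $\mathcal N_a(v)\le N^{a-1}$ be the number of $a$-tuples in $\Lambda_n$ with sum $v$. For $1\le a<q$, the squared norm of the $a$-th contraction is
$$\ll_q n^dN^{-2q}\sum_v\mathcal N_a(v)^2\mathcal N_{q-a}(v)^2\le n^dN^{-2}\int r_n^q\ll n^{2-d/2}\to0.$$
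This proves the central limit theorem.

**Limit points.** The set of limit points of $C_d(n)$ is the compact set $C_d(\widehat{\mathbb Z})$. We show that it has no isolated points, so that it is uncountable.

Fix $\nu$ and a large prime $p$. Replace the component $\nu_p$ by $a\in\{1,p\}$. The local factor of $s$ is $O(p^{-3/2})$ at every $\xi_p\ne0$. Hence the resulting value of $C_d$ is
$$C'+(b_d+o(1))\,M'\mu_p(a),\qquad\mu_p(a)=\sum_{\xi\ne0}\mathfrak S_{a,p}(\xi)^4,$$
where $C'$ and $M'\ge1$ do not depend on $a$.

The terms $K_{p^i}$ with $i\ge2$ have total $\ell^4$ norm $O(p^{(3-d)/2})=o(p^{(2-d)/4})$. Evaluating Gauss sums gives
$$|K_p(l/p;a)|=p^{-d/2}\Big|\sum_{x\in\mathbb F_p^*}\Big(\frac xp\Big)^de\Big(\frac{ax+(4x)^{-1}|l|^2}p\Big)\Big|.$$

* For even $d$, Weil's bound gives $\mu_p(1)\ll p^{2-d}$. The isotropic vectors $l$ give $\mu_p(p)\gg p^{3-d}$.
* For odd $d$, the Gauss sum bound gives $\mu_p(p)\le(1+o(1))p^{2-d}$. When $a=1$, the sum is a Salié sum. It vanishes when $|l|^2$ is a nonresidue, which holds for asymptotically half of all $l$. Parseval's identity gives $\sum_{l\ne0}K_p^2\sim p$. By Cauchy–Schwarz, $\mu_p(1)\ge(2+o(1))p^{2-d}$.

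So the two values of $C_d$ differ for all large $p$. By continuity, both tend to $C_d(\nu)$ as $p\to\infty$. Hence $C_d(\nu)$ is not isolated. $\square$
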